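\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\sD}{\mathsf D}
\newcommand{\bW}{\mathbf W}

\title{Topology change in the dynamical peanosphere for $\kappa<8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gluing the two trees coded by a planar Brownian motion with correlation $-\cos(\pi\gamma^2/4)$ almost surely produces a topological sphere. This sphere underlies $\gamma$-Liouville quantum gravity decorated by $\mathrm{SLE}_\kappa$, where $\kappa=16/\gamma^2$. We let the Brownian motion evolve by the stationary Ornstein--Uhlenbeck dynamics and determine the topology of the glued space at all times simultaneously. It remains a sphere at all times if and only if $\kappa\ge 8$. In general it is a finite tree of spheres joined at pinch points. The times with exactly $k$ pinch points have Hausdorff dimension $1-k(4/\gamma^2-1)$ when this number is positive, and do not exist otherwise. The proof attaches to each finite pattern of identifications an exponent, computed from the exit exponent of Brownian motion from a wedge, and compares it with the regularity of the dynamics in time.
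\end{abstract}

\tableofcontents

\section{Introduction}

A continuous function codes a real tree: two times are identified if the function takes the same value at both and no smaller value in between. Let $Z=(L,R)$ be a two-sided planar Brownian motion with correlated coordinates. Making the identifications prescribed by $L$ and by $R$ at once glues two continuum random trees to each other. Duplantier, Miller and Sheffield \cite[Sections 1.3 and 8.2]{DMS} showed with Moore's theorem \cite{Moore} that the result is almost surely a sphere. It is called the \emph{mating of trees} or \emph{peanosphere}. Moore's theorem had been used in a similar way for the Brownian map by Le Gall and Paulin \cite{LP}.

The peanosphere has a canonical embedding in the Riemann sphere \cite{DMS}. In this embedding the quotient map becomes a space-filling $\mathrm{SLE}_\kappa$, and the image of Lebesgue measure becomes the area measure of $\gamma$-Liouville quantum gravity (LQG), with $\kappa=16/\gamma^2$. The correlation of $L$ and $R$ is $-\cos(\pi\gamma^2/4)$, by \cite{DMS} for $\kappa\le8$ and by \cite{GHMS} for $\kappa>8$. Many decorated random planar maps are coded by two-dimensional walks through a discrete form of this gluing; see the survey \cite{GHS}.

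Resampling each step of a random walk at rate one gives the dynamical random walk of \cite{BHPS}. Its scaling limit is the Ornstein--Uhlenbeck process on Wiener space \cite{KLM}. Applying the gluing to this process gives a stationary evolution of random surfaces, which we call the \emph{dynamical peanosphere}. At each fixed time it is almost surely a sphere. Is it a sphere at all times?

Equivalently, does the theorem of \cite{DMS} hold quasi-everywhere on Wiener space? Fukushima \cite{Fuk} began the study of which almost sure properties of Brownian motion hold in this stronger sense. For instance, quasi-every path is transient exactly in dimensions at least five \cite{Fuk,Kono}, and is self-avoiding exactly in dimensions at least six \cite{Lyons}. We have not found the question for the mating of trees in the literature, and the only earlier result we know is the one for a fixed time.

We answer the question for every $\gamma$, and we identify all the ways in which the topology degenerates. The surface is always a sphere when $\gamma\le\sqrt2$. When $\gamma>\sqrt2$ there are exceptional times at which it pinches off further spheres. Each pinch lowers the dimension of the set of such times by $4/\gamma^2-1$. Up to sign this is the string susceptibility exponent, which governs the frequency of ``baby universes'' in the physics literature \cite{JM}.

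Our results concern the topology, together with one consequence for the LQG area measure. We do not prove that the conformal structure exists at all times when $\gamma\le\sqrt2$.

\subsection{Main result}

Fix $\gamma\in(0,2)$ and put
\[
\theta:=\frac{\pi\gamma^2}{4},\qquad \sigma:=\frac\pi\theta=\frac4{\gamma^2},\qquad b:=\sigma-1>0,\qquad
\Sigma:=\begin{pmatrix}1&-\cos\theta\\-\cos\theta&1\end{pmatrix}.
\]
Let $\bW$ be a continuous $\R^2$-valued Brownian sheet on $[0,\infty)\times\R$ with covariance matrix $\Sigma$. The Ornstein--Uhlenbeck dynamics is
\[
Z^u_t=(L^u_t,R^u_t):=e^{-u}\,\bW(e^{2u},t),\qquad u,t\in\R .
\]
For each $u$, the path $Z^u$ is a two-sided Brownian motion with covariance $\Sigma$.

For a continuous $f:\R\to\R$, define the pseudometric
\[
d_f(s,t):=f(s)+f(t)-2\min_{[s\wedge t,\,s\vee t]}f ,
\]
and write $s\sim_f t$ if $d_f(s,t)=0$. Given a continuous path $z=(L,R)$, let $\approx$ be the smallest equivalence relation on the circle $\R\cup\{\infty\}$ which contains $\sim_L$ and $\sim_R$. The \emph{mating} of $z$ is the quotient space $\cM(z):=(\R\cup\{\infty\})/\!\approx$.

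A \emph{pinch} of $z$ is a pair $s<t$ with both $s\sim_Lt$ and $s\sim_Rt$. This means that $z$ makes a closed loop during $[s,t]$ and that the loop stays in the quadrant $z_s+[0,\infty)^2$. Let $N(u)$ be the number of pinches of $Z^u$.

We define a \emph{cactus} inductively. A sphere is a cactus with one sphere and no junctions. Given two cacti, choose in each a point which is not a junction, and identify the two points. The result is a cactus, and the identified point is a new junction. A cactus with two or more spheres has a cut point, so it is not homeomorphic to a sphere. We write $\dim$ for Hausdorff dimension.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,2)$.
\begin{enumerate}[(i)]
\item Almost surely, for every $u\in\R$ we have $N(u)<1/b$, and $\cM(Z^u)$ is homeomorphic to a cactus with $N(u)+1$ spheres.
\item Let $k\ge1$ be an integer and let $F\subset\R$ be a deterministic compact set. If $\dim F>kb$, then almost surely
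\[
\dim\{u\in F:N(u)=k\}=\dim F-kb .
\]
If $\dim F<kb$, then almost surely $N(u)<k$ for all $u\in F$.
\end{enumerate}
In particular, if $\gamma\le\sqrt2$ then almost surely $\cM(Z^u)$ is a sphere for every $u$. If $\gamma>\sqrt2$ then almost surely the set of $u$ for which it is not a sphere has dimension $2-4/\gamma^2$ in every non-empty open interval.
\end{theorem}

Thus $k$ simultaneous pinches occur if and only if $\gamma^2>4k/(k+1)$. In terms of the central charge $c=25-6(2/\gamma+\gamma/2)^2$, the thresholds are
\[
c=1-\frac{6}{k(k+1)}=-2,\ 0,\ \tfrac12,\ \tfrac7{10},\ \dots
\]
These are the value for spanning trees followed by the unitary minimal series. For pure gravity ($\gamma^2=8/3$) there are times with one pinch, forming a set of dimension $1/2$, and no times with two. For the Ising value $\gamma^2=3$, the times with one and two pinches have dimensions $2/3$ and $1/3$, and there are no times with three.

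Call $\eta:\R\to\C$ a \emph{planar realization} of $z$ if it is a continuous proper surjection such that $\eta(s)=\eta(t)$ exactly when $s\approx t$. For each fixed $u$, the space-filling SLE of \cite{DMS} is almost surely a planar realization of $Z^u$. It sends Lebesgue measure to the LQG area measure. The next statement shows that, however these curves are normalized, they degenerate when $\gamma>\sqrt2$.

\begin{cor}\label{cor:atom}
Let $\gamma>\sqrt2$. Let $(\eta^u)_{u\in\R}$ be random curves such that, for each fixed $u$, $\eta^u$ is almost surely a planar realization of $Z^u$. Almost surely, one of the following holds.
\begin{enumerate}[(a)]
\item The map $(u,t)\mapsto\eta^u(t)$ is not continuous.
\item For a dense set of $u$, the image of Lebesgue measure under $\eta^u$ has an atom.
\end{enumerate}
\end{cor}

\subsection{Preliminaries}

\subsubsection{Basic notation}

The notation $x\preceq y$, or $y\succeq x$, means that $x\le Cy$ for a constant $C$. The constant may depend on $\gamma$ and on objects which have been fixed, such as a diagram, its windows, or the set $F$. It never depends on the parameters $\ep,\tau,n$ or on the times appearing in the estimate. On $\R^2$ we use the maximum norm. We put $\cQ_x:=[-x,\infty)^2$.

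\subsubsection{The dynamics}

For $J=[s,t]$ write $Z^u(J):=Z^u_t-Z^u_s$. Then
\begin{equation}\label{eq:cov}
\operatorname{Cov}\big(Z^u(J),Z^v(J')\big)=e^{-|u-v|}\,|J\cap J'|\,\Sigma .
\end{equation}
Consequently the path-valued Markov process $u\mapsto Z^u$ is stationary and reversible. In the variable $t$, the whole field $(Z^u_t)_{u\in\R}$ has stationary independent increments and satisfies Brownian scaling. For $u\ge0$ we have
\begin{equation}\label{eq:sheet}
e^uZ^u=Z^0+\widetilde\bW(e^{2u}-1,\cdot),
\end{equation}
where $\widetilde\bW$ is a copy of $\bW$ which is independent of $Z^0$. We abbreviate $Z=(L,R):=Z^0$.

\subsubsection{Brownian motion in a quadrant}

\begin{lemma}\label{lem:cone}
For all $x,t>0$,
\begin{equation}\label{eq:cone-upper}
\P\Big[\min_{[0,t]}L\ge-x\Big]\le \frac{x}{\sqrt t},\qquad
\P\big[Z_r\in\cQ_x\ \forall r\in[0,t]\big]\preceq\Big(\frac x{\sqrt t}\Big)^{\sigma}.
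\end{equation}
For $t\in[3,5]$ and all sufficiently small $\ep>0$,
\begin{equation}\label{eq:cone-lower}
\P\big[Z_r\in\cQ_\ep\ \forall r\in[0,t],\ |Z_t|\le\ep\big]\succeq\ep^{2\sigma+2}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from the reflection principle. There is a linear map which sends $Z$ to a standard planar Brownian motion and sends $[0,\infty)^2$ to a wedge of opening angle $\theta$. From a fixed interior point, the probability of staying in this wedge for time $t$ is asymptotic to a constant times $t^{-\sigma/2}$ \cite{Spitzer,BS}. Scaling gives the second bound.

By \cite[Lemma 1]{BS}, the transition density of Brownian motion killed on leaving the wedge is
\[
p_t(re^{i\phi},r'e^{i\phi'})=\frac2{\theta t}\,e^{-(r^2+r'^2)/2t}\sum_{j\ge1}I_{j\sigma}\Big(\frac{rr'}t\Big)\sin(j\sigma\phi)\sin(j\sigma\phi'),
\]
where $I_\nu$ is the modified Bessel function. Start from the image of $(\ep,\ep)$, and let the endpoint range over the image of $[\ep/2,2\ep]^2$. Then $r$ and $r'$ are of order $\ep$, and the angles are bounded away from $0$ and $\theta$. The term $j=1$ is therefore of order $\ep^{2\sigma}$, while the other terms sum to $O(\ep^{4\sigma})$. Integrating over the endpoint gives \eqref{eq:cone-lower}.
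\end{proof}

The same bounds hold for the time reversal $(Z_{-t})$, which has the same law as $Z$.

\subsection{Diagrams of identifications}

We now reduce the probabilistic part of Theorem~\ref{thm:main} to two propositions. The first concerns an arbitrary finite pattern of identifications.

\begin{defn}
A \emph{diagram} $\sD$ on $\{1,\dots,m\}$ is a non-empty set of \emph{arcs} $(i,j)$ with $i<j$, each coloured $L$ or $R$. Two arcs of the same colour may not have the same left endpoint, nor the same right endpoint. A pair may occur once in each colour.

A path $z=(L,R)$ \emph{realizes} $\sD$ if there are times $t_1<\dots<t_m$ such that $t_i\sim_Xt_j$ for every arc $(i,j)$ of colour $X$.

Let $w_i^+$ equal $0$, $1$ or $\sigma$ according as $i$ is the left endpoint of zero, one or two arcs. Define $w_i^-$ in the same way using right endpoints. If $\sD$ has $a$ arcs, its \emph{exponent} is
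\begin{equation}\label{eq:chi}
\chi(\sD):=a+\sum_{i=1}^m(w_i^-+w_i^+)-2m .
\end{equation}
\end{defn}

For example, $k$ pinches with $2k$ distinct endpoints realize a diagram with $a=m=2k$. Its exponent is
\begin{equation}\label{eq:chi-pinch}
2k+2k\sigma-4k=2kb .
\end{equation}

\begin{prop}\label{prop:upper}
Let $\sD$ be a diagram with exponent $\chi>0$, and let $\mathcal T$ be the set of $u$ for which $Z^u$ realizes $\sD$.
\begin{enumerate}[(i)]
\item If $\chi\ge2$, then $\mathcal T$ is almost surely empty.
\item Let $F\subset\R$ be compact. If $\dim F<\chi/2$, then $\mathcal T\cap F$ is almost surely empty. Otherwise $\dim(\mathcal T\cap F)\le\dim F-\chi/2$ almost surely.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:lower}
If $k\ge1$ and $F\subset\R$ is compact with $\dim F>kb$, then almost surely
\[
\dim\{u\in F:N(u)\ge k\}\ge\dim F-kb .
\]
\end{prop}

\subsection{Outline}

Section~\ref{sec:static} shows that a Brownian path realizes a diagram up to error $\ep$ with probability $O(\ep^\chi)$. The dynamics moves the path by about $\ep$ in time $\ep^2$, so $\chi=2$ is the critical value. Section~\ref{sec:upper} makes this precise and proves Proposition~\ref{prop:upper}. The critical case needs a separate argument, which is what decides the theorem at the threshold values of $\gamma$. Section~\ref{sec:lower} proves Proposition~\ref{prop:lower} by a second moment estimate. In Section~\ref{sec:conclusion} we show that every obstruction to being a sphere, other than a pinch, has exponent at least $2$. We then read off the topology from Moore's theorem.

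\section{The exponent of a diagram at a fixed time}\label{sec:static}

Fix a diagram $\sD$ on $\{1,\dots,m\}$ with exponent $\chi>0$. Fix also disjoint compact intervals $J_1<\dots<J_m$, which we call \emph{windows}, and choose $T$ so that they lie in $[-T,T]$. For a continuous path $z=(L,R)$ put $\|z\|:=\max_{|t|\le T}|z_t|$ and
\[
\Delta(z):=\min_{t_1\in J_1,\dots,t_m\in J_m}\ \max\big\{d_X(t_i,t_j):(i,j)\text{ is an arc of colour }X\big\}.
\]
Then $\Delta(z)=0$ exactly when $z$ realizes $\sD$ with $t_i\in J_i$ for all $i$. Moreover,
\begin{equation}\label{eq:lip}
|\Delta(z)-\Delta(z')|\le4\|z-z'\|,\qquad\Delta(\lambda z)=\lambda\Delta(z)\quad\text{for }\lambda>0.
\end{equation}
This section proves the following estimate. The critical case in Section~\ref{sec:critical} depends on the absence of any logarithmic correction.

\begin{prop}\label{prop:static}
For all $\ep>0$ we have $\P[\Delta(Z)\le\ep]\preceq\ep^\chi$.
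\end{prop}

\begin{proof}
We may assume $\ep<1$. Choose $\delta>0$ so that each of the intervals
\[
G_l:=[\max J_l+\delta,\ \min J_{l+1}-\delta],\qquad 1\le l<m,
\]
has positive length. Cover each window by $O(\ep^{-2})$ closed subintervals of length at most $\ep^2$. Fix one such subinterval $I_i=[x_i,y_i]\subset J_i$ for each $i$. There are $O(\ep^{-2m})$ ways to do this.

Let $H$ be the event that there are $t_i\in I_i$ with $d_X(t_i,t_j)\le\ep$ for all arcs. Put $w:=\sum_i(w_i^-+w_i^+)$. By \eqref{eq:chi} it suffices to show that $\P[H]\preceq\ep^{a+w}$.

Define
\[
\rho:=\ep+2\max_i\max_{s,t\in I_i}|Z_s-Z_t| .
\]
By Brownian scaling, $\E[\rho^p]\preceq\ep^p$ for each fixed $p>0$. Suppose that $H$ occurs, and let $(i,j)$ be an arc of colour $X$. Both $X_{t_i}$ and $X_{t_j}$ are within $\ep$ of $\min_{[t_i,t_j]}X$. Hence
\begin{gather}
X_r-X_{y_i}\ge-\rho\quad\forall r\in[y_i,y_i+\delta],\qquad
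X_r-X_{x_j}\ge-\rho\quad\forall r\in[x_j-\delta,x_j],\label{eq:side}\\
|X_{x_j}-X_{x_i}|\le\rho.\label{eq:level}
\end{gather}
The intervals $I_i$, $[x_i-\delta,x_i]$, $[y_i,y_i+\delta]$ and $G_l$ have pairwise disjoint interiors.

First condition on the increments of $Z$ outside $\bigcup_lG_l$. This determines $\rho$ and the events \eqref{eq:side}. It also determines $X_{x_j}-X_{x_i}$ up to the additive term
\[
\sum_{i\le l<j}X(G_l),
\]
where $X(G_l)$ is the increment of $X$ over $G_l$. The vector $(Z(G_l))_{l<m}$ is a non-degenerate Gaussian vector in $\R^{2(m-1)}$. The $a$ sums above are linearly independent functionals of it. Indeed, sums of different colours involve different coordinates, and sums of the same colour begin at different indices $i$. Their joint density is therefore bounded, by a constant depending only on the diagram and the windows. So the conditional probability that \eqref{eq:level} holds for all arcs is $\preceq\rho^a$.

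Next condition only on the increments within the intervals $I_i$, which determine $\rho$. The increments on the $2m$ adjacent intervals of length $\delta$ are conditionally independent Brownian motions. On $[y_i,y_i+\delta]$, the conditions \eqref{eq:side} constrain zero, one or both coordinates, according as $i$ is the left endpoint of zero, one or two arcs. By \eqref{eq:cone-upper} they hold with conditional probability $\preceq\rho^{w_i^+}$. Similarly, the conditions on $[x_i-\delta,x_i]$ hold with conditional probability $\preceq\rho^{w_i^-}$. Altogether,
\[
\P[H]\preceq\E[\rho^{a+w}]\preceq\ep^{a+w}.\qedhere
\]
\end{proof}

\section{Exceptional times for a diagram}\label{sec:upper}

In this section we prove Proposition~\ref{prop:upper}. The diagram, its windows and the function $\Delta$ are as in Section~\ref{sec:static}.

\subsection{Short time intervals}

\begin{lemma}\label{lem:short}
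For every interval $U$ of length $\tau\le1$,
\[
\P[\Delta(Z^u)=0\text{ for some }u\in U]\preceq\tau^{\chi/2}.
\]
\end{lemma}

\begin{proof}
By stationarity we may take $U=[0,\tau]$. By \eqref{eq:sheet} and \eqref{eq:lip}, the event implies $\Delta(Z)\le4S$, where
\[
S:=\max_{0\le x\le e^{2\tau}-1}\|\widetilde\bW(x,\cdot)\| .
\]
The variable $S$ is independent of $Z$. By scaling, it has the law of $(e^{2\tau}-1)^{1/2}$ times the supremum of a fixed continuous Gaussian field on a compact set. That supremum has all moments. Proposition~\ref{prop:static} thus bounds the probability by a constant times $\E[S^\chi]\preceq\tau^{\chi/2}$.
\end{proof}

\subsection{The critical exponent}\label{sec:critical}

When $\chi=2$, Lemma~\ref{lem:short} shows only that the zeros of $u\mapsto\Delta(Z^u)$ are locally finite. To rule them out we use a logarithmic cutoff function of small energy, the classical way of proving that a set has capacity zero (compare \cite{Fuk}). We also need the following maximal inequality. It comes from the forward--backward martingale decomposition of \cite{LZ}, in the discrete form used in \cite{NPSS}, and we include the short proof.

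\begin{lemma}\label{lem:max}
Let $X_0,\dots,X_n$ be a stationary reversible Markov chain and let $f$ be bounded and measurable. With a universal implicit constant,
\[
\E\Big[\max_{j\le n}(f(X_j)-f(X_0))^2\Big]\preceq n\,\E\big[(f(X_1)-f(X_0))^2\big].
\]
\end{lemma}

\begin{proof}
Let $V:=\E[(f(X_1)-f(X_0))^2]$ and $g(x):=\E[f(X_1)-f(X_0)\mid X_0=x]$. Set
\[
D_j:=f(X_j)-f(X_{j-1})-g(X_{j-1}),\qquad D_j':=f(X_{j-1})-f(X_j)-g(X_j).
\]
The $D_j$ are martingale differences. By reversibility, the $D_j'$ are martingale differences when read backwards from $j=n$. Each of $D_j$, $D'_j$ and $g(X_j)$ has second moment at most $V$. We have
\[
2\big(f(X_j)-f(X_0)\big)=\sum_{i\le j}D_i-\sum_{i\le j}D_i'+g(X_0)-g(X_j).
\]
Apply Doob's inequality to the two martingales, writing $\sum_{i\le j}D_i'=\sum_{i\le n}D_i'-\sum_{j<i\le n}D_i'$ for the second. Bound $\max_jg(X_j)^2$ by $\sum_jg(X_j)^2$. Each term contributes $O(nV)$.
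\end{proof}

\begin{lemma}\label{lem:polar}
If $\chi\ge2$, then almost surely $\Delta(Z^u)>0$ for all $u\in\R$.
\end{lemma}

\begin{proof}
By stationarity it suffices to treat $u\in[0,1]$. Fix $\ep\in(0,1/2)$. Let $\psi:[0,\infty)\to[0,1]$ equal $1$ on $[0,\ep^2]$, equal $0$ on $[\ep,\infty)$, and equal $\log(\ep/x)/\log(1/\ep)$ in between. This function is Lipschitz, and
\[
\limsup_{y\to x}\frac{|\psi(y)-\psi(x)|}{|y-x|}\le\ell(x):=\frac{\mathbf 1_{[\ep^2,\ep]}(x)}{x\log(1/\ep)} .
\]
Proposition~\ref{prop:static} gives $\P[\Delta(Z)\le x]\preceq x^2$. Splitting $[\ep^2,\ep]$ into $O(\log(1/\ep))$ dyadic intervals, we obtain
\begin{equation}\label{eq:energy}
\E\big[\ell(\Delta(Z))^2\big]\preceq\frac1{\log(1/\ep)} .
\end{equation}

Put $f:=\psi\circ\Delta$. Let $Z'$ be an independent copy of $Z$, and let
\[
Z^{(n)}:=e^{-1/n}Z+(1-e^{-2/n})^{1/2}Z' .
\]
Then $(Z,Z^{(n)})$ has the law of $(Z^0,Z^{1/n})$. By \eqref{eq:lip},
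\[
\sqrt n\,\big|\Delta(Z^{(n)})-\Delta(Z)\big|\le4n^{-1/2}\|Z\|+4\sqrt2\,\|Z'\| .
\]
So the variables $n(f(Z^{(n)})-f(Z))^2$ are dominated by an integrable variable, and their upper limit is at most $32\|Z'\|^2\ell(\Delta(Z))^2$. The reverse Fatou lemma, independence and \eqref{eq:energy} give
\[
\limsup_{n\to\infty}n\,\E\big[(f(Z^{1/n})-f(Z^0))^2\big]\preceq\frac1{\log(1/\ep)} .
\]
Apply Lemma~\ref{lem:max} to $X_j=Z^{j/n}$ and let $n\to\infty$. Since $u\mapsto f(Z^u)$ is continuous, Fatou's lemma yields
\[
\E\Big[\max_{u\in[0,1]}(f(Z^u)-f(Z^0))^2\Big]\preceq\frac1{\log(1/\ep)} .
\]
If $\Delta(Z^0)>\ep$ and $\Delta(Z^u)=0$ for some $u\in[0,1]$, then the maximum equals $1$. Hence
\[
\P[\Delta(Z^u)=0\text{ for some }u\in[0,1]]\preceq\ep^2+\frac1{\log(1/\ep)} .
\]
Now let $\ep\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

The set $\mathcal T$ is the union of the sets $\mathcal T':=\{u:\Delta(Z^u)=0\}$ over the countably many choices of windows with rational endpoints. It is therefore enough to prove both statements for one such set $\mathcal T'$. Part (i) is Lemma~\ref{lem:polar}.

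For part (ii), take $\beta>\dim F$ and $\zeta\in(0,1)$. Cover $F$ by countably many intervals $U_i$ with $\sum_i|U_i|^\beta\le\zeta$. If $\dim F<\chi/2$, we may choose $\beta=\chi/2$, and Lemma~\ref{lem:short} gives $\P[\mathcal T'\cap F\ne\emptyset]\preceq\zeta$. Otherwise $\beta>\chi/2$, and the same lemma gives
\[
\E\Big[\sum_{i\,:\,U_i\cap\mathcal T'\neq\emptyset}|U_i|^{\beta-\chi/2}\Big]\preceq\zeta .
\]
Letting $\zeta\to0$ and using Fatou's lemma, we find $\dim(\mathcal T'\cap F)\le\beta-\chi/2$ almost surely. Finally let $\beta$ decrease to $\dim F$. \qed

\section{Existence of pinch times}\label{sec:lower}

This section proves Proposition~\ref{prop:lower}. Its hypothesis forces $b<1$, so we assume throughout that $1<\sigma<2$. This is the range in which Brownian motion has times after which it stays for a while in a quadrant \cite{Burdzy,Shimura}. We use the energy method, as in work on cone points \cite{Evans} and on dynamical percolation \cite{HPS}.

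For $s\in[0,1]$ and $t\in[4,5]$, define the approximate pinch event
\[
E_\ep(u,s,t):=\big\{Z^u_r-Z^u_s\in\cQ_\ep\ \ \forall r\in[s,t],\quad |Z^u_t-Z^u_s|\le\ep\big\},
\]
and set
\[
Y_\ep(u):=\ep^{-2\sigma-2}\int_0^1\!\!\int_4^5\mathbf 1_{E_\ep(u,s,t)}\,dt\,ds .
\]
By \eqref{eq:cone-lower}, for small $\ep$ we have
\begin{equation}\label{eq:first}
\E[Y_\ep(u)]\succeq1 .
\end{equation}

\subsection{The two-time estimate}

\begin{lemma}\label{lem:second}
If $0<|u-v|\le1$, then $\E[Y_\ep(u)Y_\ep(v)]\preceq|u-v|^{-b}$.
\end{lemma}

\begin{proof}
Put $\tau:=|u-v|$. Take $s\ne s'$ in $[0,1]$ and $t\neq t'$ in $[4,5]$, and put $p:=|s-s'|$ and $q:=|t-t'|$. We claim that
\begin{equation}\label{eq:two}
\P[E_\ep(u,s,t)\cap E_\ep(v,s',t')]\preceq\frac{\ep^{4\sigma+4}}{(pq)^{\sigma/2}\,(\tau+p+q)} .
\end{equation}
Write $s_-<s_+$ for $s,s'$ in increasing order, and $t_-<t_+$ for $t,t'$. Cut $[s_-,t_+]$ into seven consecutive intervals
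\begin{gather*}
A_1=[s_-,s_-+\tfrac p2],\quad P=[s_-+\tfrac p2,s_+],\quad A_2=[s_+,2],\quad M=[2,3],\\
A_3=[3,t_-],\quad Q=[t_-,t_+-\tfrac q2],\quad A_4=[t_+-\tfrac q2,t_+].
\end{gather*}
The increments of the whole field on these intervals are independent.

Suppose that both events occur. On $A_1$, one of the paths $Z^u$ and $Z^v$, recentred at the left endpoint, stays in $\cQ_\ep$. The same is true on $A_2$. On each of $A_3$ and $A_4$, one of the paths, recentred at the right endpoint, stays in $\cQ_{2\ep}$. In each case the relevant path is determined by the order of $s,s'$ or of $t,t'$. The intervals $A_2$ and $A_3$ have length at least $1$. By \eqref{eq:cone-upper}, these four independent events have joint probability
\[
\preceq\Big(\frac\ep{\sqrt p}\Big)^\sigma\ep^\sigma\,\ep^\sigma\Big(\frac\ep{\sqrt q}\Big)^\sigma .
\]

Now condition on the increments of the field on $A_1,\dots,A_4$, and consider the vector
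\[
(Z^u_t-Z^u_s,\ Z^v_{t'}-Z^v_{s'})\in\R^4 .
\]
The interval $M$ contributes to both entries, while each of $P$ and $Q$ contributes to exactly one. By \eqref{eq:cov}, the vector is conditionally Gaussian with covariance $\mathsf C\otimes\Sigma$, where
\[
\mathsf C=\begin{pmatrix}1+x&e^{-\tau}\\e^{-\tau}&1+y\end{pmatrix},\qquad x,y\ge0,\qquad x+y=\frac{p+q}2 .
\]
We have $\det\mathsf C\ge x+y+1-e^{-2\tau}\succeq\tau+p+q$. The conditional density is at most a constant times $1/\det\mathsf C$. So the conditional probability that both entries have norm at most $\ep$ is $\preceq\ep^4/(\tau+p+q)$. This proves \eqref{eq:two}.

Integrating \eqref{eq:two} and rescaling $p$ and $q$ by $\tau$, we get
\[
\E[Y_\ep(u)Y_\ep(v)]\preceq\tau^{1-\sigma}\int_0^\infty\!\!\int_0^\infty\frac{dp\,dq}{(pq)^{\sigma/2}(1+p+q)} .
\]
The integral converges near the axes because $\sigma<2$, and at infinity because $\sigma>1$.
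\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Fix $\beta\in(0,\dim F-kb)$. After replacing $F$ by a suitable compact subset, we may assume that it has diameter at most $1$ and dimension greater than $\beta+kb$. By Frostman's lemma \cite[Chapter 4]{MP}, there is a probability measure $\nu$ on $F$ with
\[
\iint|u-v|^{-\beta-kb}\,\nu(du)\,\nu(dv)<\infty .
\]
For $0\le j<k$, define $Y^j_\ep$ in the same way as $Y_\ep$, but with the ranges of $s$ and $t$ translated by $6j$. These $k$ processes are independent copies of $Y_\ep$. Set
\[
\mu_n(du):=\prod_{j=0}^{k-1}Y^j_{1/n}(u)\,\nu(du),\qquad
\mathcal E_n:=\iint|u-v|^{-\beta}\,\mu_n(du)\,\mu_n(dv).
\]
By \eqref{eq:first} and Lemma~\ref{lem:second}, there are $c,C>0$ such that $\E[\mu_n(F)]\ge c$ and $\E[\mathcal E_n]\le C$ for large $n$. Also $\mu_n(F)^2\le\mathcal E_n$.

Let $p_0:=c^2/(8C)$. The Paley--Zygmund and Markov inequalities show that the event
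\[
\{\mu_n(F)\ge c/2,\ \mathcal E_n\le C/p_0\}
\]
has probability at least $p_0$. Hence, with probability at least $p_0$, it occurs for infinitely many $n$. Call this event $G$.

On $G$, a subsequence of the $\mu_n$ converges weakly to a non-zero measure $\mu$ on $F$. By lower semicontinuity $\mu$ has finite $\beta$-energy, so its support has dimension at least $\beta$.

Let $u$ be in this support. Along the subsequence there are $u_n\to u$ with $Y^j_{1/n}(u_n)>0$ for all $j$. So $Z^{u_n}$ has an approximate pinch, with error $1/n$, in each of the $k$ ranges. By compactness and the joint continuity of the field, $Z^u$ has a pinch $s<t$ with $s\in6j+[0,1]$ and $t\in6j+[4,5]$ for each $j$. Thus $N(u)\ge k$.

The event $G$ depends only on the increments of the field for $t\in[0,6k]$. Its translates in $t$ by multiples of $6k$ are independent and have the same probability, so almost surely one of them occurs. Therefore $\dim\{u\in F:N(u)\ge k\}\ge\beta$ almost surely. Now let $\beta$ increase to $\dim F-kb$. \qed

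\section{Conclusion of the proof}\label{sec:conclusion}

It remains to pass from diagrams to topology. To a path $z=(L,R)$ we associate a bipartite multigraph $\Gamma(z)$. It has one vertex for each $\sim_L$-class and one for each $\sim_R$-class. It has one edge for each $t\in\R$, joining the $\sim_L$-class of $t$ to the $\sim_R$-class of $t$. The $\approx$-classes in $\R$ are the edge sets of the connected components of $\Gamma(z)$. The pinches of $z$ are the cycles of length two.

\subsection{The equivalence classes at all times}

\begin{prop}\label{prop:structure}
Let $m_0:=\lceil4/(b\wedge1)\rceil$. Almost surely, the following hold for every $u\in\R$.
\begin{enumerate}[(i)]
\item Both $L^u_t$ and $R^u_t$ have lower limit $-\infty$ as $t\to+\infty$ and as $t\to-\infty$.
\item Each component of $\Gamma(Z^u)$ has at most $m_0$ edges and contains at most one cycle.
\item Every cycle of $\Gamma(Z^u)$ has length two.
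\item $N(u)<1/b$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By symmetry and stationarity, it suffices to show that $\xi_t:=\max_{u\in[0,1]}L^u_t$ almost surely has lower limit $-\infty$ as $t\to+\infty$. The process $u\mapsto L^u_1$ is a real Ornstein--Uhlenbeck process, so $\P[\xi_1\le-1]>0$. By scaling, $\P[\xi_{n^2}\le-n]$ equals this number for every $n$. Hence $\liminf_t\xi_t=-\infty$ with positive probability. This is a tail event for the independent increments in $t$, so it has probability one.

For the other parts we work on the event that no $Z^u$ realizes any diagram of exponent at least $2$. There are countably many diagrams, so this event has probability one by Proposition~\ref{prop:upper}(i). Fix $u$.

(ii) Let $S$ be a set of $m\ge2$ times forming the edges of a connected subgraph of $\Gamma(Z^u)$. Suppose that this subgraph has $V$ vertices, so that its first Betti number is $g=m-V+1$. Join two elements of $S$ by an arc of colour $X$ if they are consecutive among the elements of $S$ in one $\sim_X$-class. This gives a diagram realized by $Z^u$. A vertex of degree $d$ contributes $d-1$ arcs, so
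\[
a=2m-V=m+g-1 .
\]
In the sum in \eqref{eq:chi}, each of the $2a$ ends of arcs contributes either $1$ or $\sigma/2$. The sum is therefore at least $a(\sigma\wedge2)=a+a(b\wedge1)$. It follows that
\[
\chi\ge2(a-m)+a(b\wedge1)=2(g-1)+a(b\wedge1).
\]
This is at least $2$ if $g\ge2$. It is also at least $2$ if $m>m_0$, since then $a\ge m_0$. So neither case occurs, which proves (ii).

(iii) Let $S$ be the edge set of a cycle, and let $m=|S|$. In the diagram just constructed, the arcs of each colour form a perfect matching of $S$. Each of the two matchings is non-crossing. Indeed, if $s<s'<t<t'$ with $s\sim_Xt$ and $s'\sim_Xt'$, then all four times lie in one $\sim_X$-class. But each vertex of the cycle meets only two of its edges.

Let $S_L$ and $S_R$ be the sets of left endpoints of the two matchings. Both have $m/2$ elements, so $r:=|S_L\triangle S_R|$ is even. A time in $S_L\triangle S_R$ has one arc on each side, and contributes $2$ to the sum in \eqref{eq:chi}. Every other time has both arcs on the same side, and contributes $\sigma$. Thus
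\[
\chi=m+2r+(m-r)\sigma-2m=r+(m-r)b .
\]
Since $\chi<2$, we must have $r=0$. A non-crossing perfect matching is determined by its set of left endpoints, so the two matchings coincide. As together they form a single cycle, $m=2$.

(iv) By (ii), distinct pinches lie in distinct components, so they have no endpoint in common. By \eqref{eq:chi-pinch}, any $k$ of them realize a diagram of exponent $2kb$. Hence $kb<1$.
\end{proof}

\subsection{The topology of the quotient}

Call a partition of a compact space \emph{closed} if the associated equivalence relation is a closed set. The quotient by a closed partition of a compact Hausdorff space is Hausdorff.

We use Moore's theorem \cite{Moore} in the following form. Suppose that a closed partition of the sphere has more than one element, that each element is connected, and that each element has connected complement. Then the quotient is homeomorphic to the sphere.

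\begin{lemma}\label{lem:cactus}
Let $\cK$ be a closed partition of the sphere into finite connected graphs, where a point counts as a graph. Suppose that $N<\infty$ of them contain exactly one cycle and that the others are trees. Then the quotient is a cactus with $N+1$ spheres. Its junctions are the images of the $N$ graphs which contain a cycle.
\end{lemma}

\begin{proof}
We use induction on $N$. A finite tree does not disconnect the sphere, so the case $N=0$ is Moore's theorem.

Otherwise, let $K\in\cK$ contain a cycle $C$. By the Jordan--Schoenflies theorem, $C$ bounds two closed disks $D_1$ and $D_2$, and each $D_i/C$ is a sphere. Every element of $\cK$ other than $K$ lies in the interior of one of the two disks. The image of $K\cap D_i$ in $D_i/C$ is a finite tree. So $\cK$ induces on $D_i/C$ a closed partition of the same type. It has $N_i$ elements containing a cycle, where $N_1+N_2=N-1$.

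By induction, the quotient of $D_i/C$ is a cactus with $N_i+1$ spheres, and the image of $K$ is not one of its junctions. The full quotient is the union of these two compact spaces, which meet only at the image of $K$.
\end{proof}

The next proof uses the picture of \cite[Section 1.3]{DMS}, in which the two graphs are drawn facing each other.

\begin{lemma}\label{lem:topology}
Let $z=(L,R)$ be a continuous path which has properties (i)--(iii) of Proposition~\ref{prop:structure} and has $N<\infty$ pinches. Then $\cM(z)$ is a cactus with $N+1$ spheres.
\end{lemma}

\begin{proof}
We cover the plane by closed segments of three kinds.
\begin{itemize}
\item The \emph{vertical} segments are $V_t:=\{t\}\times[-e^{-L_t},e^{-R_t}]$ for $t\in\R$.
\item The \emph{lower} segments are the maximal horizontal segments contained in the set $\{(t,y):y\le-e^{-L_t}\}$.
\item The \emph{upper} segments are the maximal horizontal segments contained in the set $\{(t,y):y\ge e^{-R_t}\}$.
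\end{itemize}
Horizontal segments may be single points.

A lower segment at height $-e^{-x}$ projects onto a component of $\{t:L_t\ge x\}$, which is compact by (i). It meets $V_t$ exactly for those $t$ in this component with $L_t=x$, and these times form one $\sim_L$-class. In this way the lower segments correspond bijectively to the $\sim_L$-classes. Likewise the upper segments correspond to the $\sim_R$-classes. Segments of the same kind are disjoint, lower segments do not meet upper ones, and $V_t$ meets horizontal segments only at its two endpoints.

For each component of $\Gamma(z)$, take the union of the segments corresponding to its edges and vertices. By (ii) this union is a finite connected graph. Contracting its horizontal segments gives back the component. Together with $\{\infty\}$, these graphs form a partition $\cK$ of the sphere $\R^2\cup\{\infty\}$. By (ii) and (iii), exactly $N$ of them contain a cycle, and each of these contains only one.

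We check that $\cK$ is closed. Two points of one element are joined by a chain of at most $3m_0$ steps, each step staying within one segment. By continuity and (i), the union of all segments which meet a given bounded set is bounded. By continuity, lying in a common segment of a given kind is a closed relation on the plane.

Now let $x_n\to x$ and $y_n\to y$ in the sphere, with $x_n$ and $y_n$ in the same element. If $x=y=\infty$ there is nothing to prove, so suppose that $x\ne\infty$. Then the chains from $x_n$ to $y_n$ stay in a bounded set. Along a subsequence they have the same number of steps, of the same kinds, and all their points converge. The limit is a chain from $x$ to $y$. So $\cK$ is closed.

By Lemma~\ref{lem:cactus}, the quotient by $\cK$ is a cactus with $N+1$ spheres. Send $t\in\R$ to the element containing $(t,0)$, and send $\infty$ to $\{\infty\}$. This is a continuous surjection from the circle onto the quotient, and its fibres are the $\approx$-classes. The circle is compact and the quotient is Hausdorff, so the quotient is homeomorphic to $\cM(z)$.
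\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:structure} and Lemma~\ref{lem:topology}.

For part (ii), recall that distinct pinches have no endpoint in common. So if $N(u)\ge k$, then $Z^u$ realizes one of finitely many diagrams of exponent $2kb$. By Proposition~\ref{prop:upper}(ii), the set $\{u\in F:N(u)\ge k\}$ is almost surely empty when $\dim F<kb$. When $\dim F>kb$, Propositions~\ref{prop:upper}(ii) and~\ref{prop:lower} show that its dimension is $\dim F-kb$. The same upper bound with $k+1$ in place of $k$ shows that $\{u\in F:N(u)\ge k+1\}$ is empty or has strictly smaller dimension. Removing this set gives (ii).

If $\gamma\le\sqrt2$ then $b\ge1$, so (i) gives $N(u)=0$ for all $u$. If $\gamma>\sqrt2$ then $b<1$. In that case apply the above with $k=1$ to all compact intervals with rational endpoints, and note that $1-b=2-4/\gamma^2$.
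\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:atom}]
Almost surely, $\eta^v$ is a planar realization of $Z^v$ for every rational $v$, and the conclusions of Proposition~\ref{prop:structure} and Theorem~\ref{thm:main} hold. Suppose that $(u,t)\mapsto\eta^u(t)$ is continuous. Let $s<t$ be a pinch of $Z^u$. We show that $\eta^u$ is constant on $[s,t]$. This gives an atom, and it suffices because such $u$ are dense.

For rational $v$, put $A_v:=\eta^v([s,t])$ and let $x\in\partial A_v$. Since $\eta^v$ is a proper surjection, $x$ is the image both of a time in $[s,t]$ and of a time outside $(s,t)$. These two times are joined by a finite chain of $\sim_{L^v}$ and $\sim_{R^v}$ identifications. Either the chain starts at $s$ or $t$, or it has a first step which leaves $(s,t)$. In both cases we find $r\in[s,t]$ and $X\in\{L,R\}$ with
\[
\eta^v(r)=x\qquad\text{and}\qquad X^v_r\le X^v_s\vee X^v_t .
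\]
As $v\to u$, such times $r$ can accumulate only at times in $[s,t]$ where $L^u$ or $R^u$ attains its minimum over $[s,t]$. These belong to the $\approx$-class $S$ of $s$ for the path $Z^u$, which is finite.

Surround the points of $\eta^u(S)$ by small disjoint closed disks. For rational $v$ near $u$, the boundary $\partial A_v$ lies in these disks. The complement of the disks is connected and unbounded, so the bounded set $A_v$ also lies in them. Letting $v\to u$ and then shrinking the disks gives $\eta^u([s,t])\subset\eta^u(S)$. A connected subset of a finite set is a single point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R. Ba\~nuelos and R. G. Smits. Brownian motion in cones. \emph{Probab. Theory Related Fields} 108 (1997), 299--319.

\bibitem{BHPS} I. Benjamini, O. H\"aggstr\"om, Y. Peres and J. E. Steif. Which properties of a random sequence are dynamically sensitive? \emph{Ann. Probab.} 31 (2003), 1--34.

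\bibitem{Burdzy} K. Burdzy. Brownian paths and cones. \emph{Ann. Probab.} 13 (1985), 1006--1010.

\bibitem{DMS} B. Duplantier, J. Miller and S. Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427 (2021). arXiv:1409.7055.

\bibitem{Evans} S. N. Evans. On the Hausdorff dimension of Brownian cone points. \emph{Math. Proc. Cambridge Philos. Soc.} 98 (1985), 343--353.

\bibitem{Fuk} M. Fukushima. Basic properties of Brownian motion and a capacity on the Wiener space. \emph{J. Math. Soc. Japan} 36 (1984), 161--176.

\bibitem{GHMS} E. Gwynne, N. Holden, J. Miller and X. Sun. Brownian motion correlation in the peanosphere for $\kappa>8$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 1866--1889.

\bibitem{GHS} E. Gwynne, N. Holden and X. Sun. Mating of trees for random planar maps and Liouville quantum gravity: a survey. arXiv:1910.04713.

\bibitem{HPS} O. H\"aggstr\"om, Y. Peres and J. E. Steif. Dynamical percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 33 (1997), 497--528.

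\bibitem{JM} S. Jain and S. D. Mathur. World-sheet geometry and baby universes in 2D quantum gravity. \emph{Phys. Lett. B} 286 (1992), 239--246.

\bibitem{KLM} D. Khoshnevisan, D. A. Levin and P. J. M\'endez-Hern\'andez. Exceptional times and invariance for dynamical random walks. \emph{Probab. Theory Related Fields} 134 (2006), 383--416.

\bibitem{Kono} N. K\^ono. 4-dimensional Brownian motion is recurrent with positive capacity. \emph{Proc. Japan Acad. Ser. A} 60 (1984), 57--59.

\bibitem{LP} J.-F. Le Gall and F. Paulin. Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere. \emph{Geom. Funct. Anal.} 18 (2008), 893--918.

\bibitem{Lyons} T. J. Lyons. The critical dimension at which quasi-every Brownian path is self-avoiding. \emph{Adv. in Appl. Probab.}, supplement (1986), 87--99.

\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

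\bibitem{Moore} R. L. Moore. Concerning upper semi-continuous collections of continua. \emph{Trans. Amer. Math. Soc.} 27 (1925), 416--428.

\bibitem{MP} P. M\"orters and Y. Peres. \emph{Brownian Motion}. Cambridge University Press, 2010.

\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm and S. Sheffield. Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. \emph{Duke Math. J.} 134 (2006), 165--197.

\bibitem{Shimura} M. Shimura. Excursions in a cone for two-dimensional Brownian motion. \emph{J. Math. Kyoto Univ.} 25 (1985), 433--443.

\bibitem{Spitzer} F. Spitzer. Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.} 87 (1958), 187--197.

\end{thebibliography}

\end{document}
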